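\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\born}{\mathrm{born}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The bornological Loday-Quillen-Tsygan theorem]{An elementary proof of the bornological Loday-Quillen-Tsygan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

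\begin{abstract}
We give a short proof of Miaskiwskyi's theorem expressing the bornological Lie algebra homology of~$\gl_n(A)$ and~$\gl(A)$ through cyclic homology, for a unital or H-unital nuclear Fréchet algebra~$A$ whose cyclic differential has closed range. One induction, based on counting how often each matrix index occurs in a chain, handles both cases. It needs no invariant theory, no highest weights and no duality. It also improves the stable range for the~$r$-th homology in the H-unital case from~$2r+1 \leq n$ to~$r+1 \leq n$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Lie algebras of matrix-valued smooth functions are the local models of gauge algebras, and their homology is the input for local-to-global calculations. If the topology is ignored, the stable part of this homology is known from the theorem of Loday, Quillen and Tsygan (LQT) \cite{LQ}, \cite{Tsygan}: for a unital algebra~$A$ in characteristic zero, the homology of~$\gl(A) = \varinjlim \gl_n(A)$ is the free graded commutative algebra on the shifted cyclic homology of~$A$. For geometric applications one needs completed tensor products. One also needs algebras without a unit, in order to prescribe supports.

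Both are provided by the main result of Miaskiwskyi \cite[Theorems 4.8 and 4.10]{Mia}. Let~$A$ be a nuclear Fréchet algebra whose cyclic differential has closed range. Then
\begin{equation}
\label{eq:LQT}
H_r^\born(\gl_n(A)) \cong \big(\hat\Lambda^\bullet H^{\lambda,\born}_{\bullet-1}(A)\big)_r
\end{equation}
holds for~$r+1 \leq n \leq \infty$ if~$A$ is unital, and for~$2r+1 \leq n \leq \infty$ if~$A$ is bornologically H-unital.

In the unital case, the proof in \cite{Mia} follows the classical route through complete reducibility and the invariant theory of~$\gl_n$. The H-unital case is considerably harder. It rests on Hanlon's description of all highest weight vectors in the chain complex by means of Specht modules \cite{Hanlon}, and on the chain maps which Cortiñas \cite{Cortinas} relates to this description by duality. These have to be transported to the completions, using strong duals and reflexivity. For other treatments of the nonunital algebraic theorem, see Feigin and Tsygan \cite{FT}, the notes of Djament \cite{Djament}, and Dotsenko's generalization to operads \cite{Dotsenko}; the latter two also work with~$\gl_n$-(co)invariants.

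Our aim is to prove \eqref{eq:LQT} without this apparatus, in both cases at once, and for all~$r+1 \leq n \leq \infty$. View a wedge product of elementary matrices as a directed graph on the vertices~$1,\dots,n$, with an edge from~$i$ to~$j$ for each factor in position~$(i,j)$. We show that every homology class of degree less than~$n$ can be represented using only disjoint unions of directed cycles. The reason is that a graph with fewer than~$n$ edges has a vertex of valence at most one, and at such a vertex one can insert an edge. An induction turns this observation into a vanishing statement. Once the names of the vertices are forgotten, disjoint unions of cycles are precisely products of cyclic chains, and the theorem follows.

Section~\ref{sec:TVS} contains the functional analysis. Beyond textbook facts, the only result we quote without proof is the exactness of the completed tensor product on nuclear Fréchet spaces. Section~\ref{sec:Bar} introduces the bar and cyclic complexes and isolates our single use of H-unitality. In Section~\ref{sec:LQT} we deduce the main result, Theorem~\ref{thm:Main}, from the above statement on representatives, Proposition~\ref{prop:Simple}. After some comments in Section~\ref{sec:Comments}, this proposition is proven in Section~\ref{sec:Proof}.

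Several ingredients are borrowed. The trace map and the passage from permutations to cyclic chains belong to the classical proof \cite[Chapter 10]{Loday}. Reading chains as graphs and singling out bivalent vertices is familiar from Kontsevich's graph complexes \cite{Kontsevich}. Lemma~\ref{lem:Suslin} is a Fréchet version of an argument from Suslin's work on excision in $K$-theory \cite{Suslin}, see also \cite[Sections 3 and 4]{Iwasa}, where it is likewise combined with the use of additional matrix indices. According to \cite[Section 1]{Kaygun}, Aboughazi and Ogle proved the classical theorem without invariant theory. We have not consulted their article and claim no priority in the unital algebraic case. Our contribution is the induction in Section~\ref{sec:Proof}, and with it the uniform proof and the improved range for H-unital algebras.

\section{Nuclear Fréchet spaces and tensor products}
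\label{sec:TVS}

\subsection{Preliminaries and definitions}
Let~$\K$ be~$\mathbb{R}$ or~$\mathbb{C}$. We write~$\hotimes$ for the completion of the bornological tensor product~$\otimes_\beta$, which is universal for bounded bilinear maps into locally convex spaces. A bounded bilinear map on a pair of Fréchet spaces is continuous, so for such spaces~$\hotimes$ is the completed projective tensor product. The class of nuclear Fréchet spaces is stable under finite sums, closed subspaces, quotients by closed subspaces, and~$\hotimes$, see \cite[Chapter 50]{Treves}.

Complexes are concentrated in nonnegative degrees and have continuous differentials. Their homology carries the subquotient topology. The coinvariants of a finite group are isomorphic to the image of the averaging projector, so their formation commutes with completion and with homology.

\begin{definition}
For a complex~$X$ of Fréchet spaces with~$X_0 = 0$, set
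\[
\hat\Lambda^\bullet X := \bigoplus_{k \geq 0} \big(X^{\hotimes k}\big)_{\Sigma_k},
\]
where the symmetric group~$\Sigma_k$ acts with Koszul signs. This complex is graded by total degree, and the sum is finite in each degree.
\end{definition}

\subsection{Exactness and the Künneth formula}

\begin{proposition}[{\cite[Theorem A1.6]{EP}}]
\label{prop:Exact}
If~$E$ is a nuclear Fréchet space, then~$E \hotimes -$ preserves short exact sequences of nuclear Fréchet spaces and continuous linear maps.
\end{proposition}

\begin{corollary}
\label{cor:Exact}
Let~$X$ be a complex of nuclear Fréchet spaces with~$H_q(X) = 0$ for~$q<t$. Then~$H_q(E \hotimes X) = 0$ for~$q<t$ and every nuclear Fréchet space~$E$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:Exact} to the sequences~$0 \to Z_q \to X_q \to Z_{q-1} \to 0$ for~$q \leq t$, where~$Z_q$ is the closed subspace of cycles.
\end{proof}

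The Künneth formula is well known, see \cite[Corollary 5.3]{GLW}. We recall its proof, as we need it equivariantly.

\begin{proposition}
\label{prop:Kuenneth}
Let~$X$ be a complex of nuclear Fréchet spaces with~$X_0 = 0$ whose differential has closed range. Then~$H_\bullet(\hat\Lambda^\bullet X) \cong \hat\Lambda^\bullet H_\bullet(X)$ topologically in each degree.
\end{proposition}

\begin{proof}
Let~$X'$ be any complex of nuclear Fréchet spaces whose differential has closed range. The cycles, boundaries and homologies~$Z,B,H$ of~$X$ and~$Z',B',H'$ of~$X'$ are nuclear Fréchet in each degree. By Proposition~\ref{prop:Exact}, we have~$H_\bullet(E \hotimes X') = E \hotimes H'$ for nuclear Fréchet~$E$, and the sequence~$0 \to Z_\bullet \to X_\bullet \to B_{\bullet-1} \to 0$ stays exact when tensored with~$X'$. The resulting connecting map is the natural map~$B \hotimes H' \to Z \hotimes H'$, which is injective with cokernel~$H \hotimes H'$. Hence the natural maps
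\[
H \hotimes H' \longleftarrow Z \hotimes Z' \longrightarrow H_\bullet(X \hotimes X')
\]
are surjective and have the same kernel. Both are open by the open mapping theorem; for the second one, apply it to the surjection~$(z,c) \mapsto z + dc$ onto the cycles of~$X \hotimes X'$. So their targets are topologically isomorphic, and in particular the differential of~$X \hotimes X'$ has closed range.

By induction,~$[x_1] \otimes \dots \otimes [x_k] \mapsto [x_1 \otimes \dots \otimes x_k]$ defines a topological isomorphism~$H^{\hotimes k} \to H_\bullet(X^{\hotimes k})$. It is~$\Sigma_k$-equivariant, and we pass to coinvariants.
\end{proof}

\section{Bornological bar and cyclic homology}
\label{sec:Bar}

\subsection{Preliminaries and definitions}
From now on,~$A$ is a nuclear Fréchet algebra, that is, a nuclear Fréchet space with a continuous associative multiplication. For~$k \geq 1$, define~$b', b : A^{\hotimes (k+1)} \to A^{\hotimes k}$ by
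\begin{align*}
b'(a_0 \otimes \dots \otimes a_k) &:= \sum_{s=0}^{k-1} (-1)^s a_0 \otimes \dots \otimes a_s a_{s+1} \otimes \dots \otimes a_k, \\
b(a_0 \otimes \dots \otimes a_k) &:= b'(a_0 \otimes \dots \otimes a_k) + (-1)^k a_k a_0 \otimes a_1 \otimes \dots \otimes a_{k-1}.
\end{align*}

\begin{definition}
The algebra~$A$ is \emph{bornologically H-unital} if the bar complex
\[
\dots \xrightarrow{b'} A^{\hotimes 3} \xrightarrow{b'} A^{\hotimes 2} \xrightarrow{b'} A \to 0
\]
is exact. Unital algebras have this property, since~$c \mapsto 1 \otimes c$ is a contraction.
\end{definition}

\begin{definition}
Let~$C_k^{\lambda,\born}(A)$ be the space of coinvariants of~$A^{\hotimes(k+1)}$ under~$\mathbb{Z}/(k+1)$, whose generator acts as~$(-1)^k$ times the cyclic shift. With the differential induced by~$b$, these spaces form the \emph{bornological cyclic complex}, with homology~$H^{\lambda,\born}_\bullet(A)$. We abbreviate
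\[
L := \hat\Lambda^\bullet C^{\lambda,\born}_{\bullet-1}(A).
\]
Thus a cyclic word~$[a_1 \otimes \dots \otimes a_k]$ has degree~$k$ in~$L$.
\end{definition}

\subsection{A consequence of H-unitality}
The following lemma is our substitute for writing a cycle~$y$ as~$1 \cdot y$.

\begin{lemma}
\label{lem:Suslin}
Let~$A$ be bornologically H-unital. Let~$Y$ be a complex with terms~$Y_q = A \hotimes E_q$, where the~$E_q$ are nuclear Fréchet spaces, and suppose that its differential commutes with left multiplication by~$A$ on the first factor. If~$H_q(Y) = 0$ for~$q<t$, then the multiplication~$m : A \hotimes Y \to Y$ is surjective on~$H_t$.
\end{lemma}

\begin{proof}
Consider the spaces
\[
D_{k,q} := A^{\hotimes k} \hotimes Y_q = A^{\hotimes(k+1)} \hotimes E_q, \qquad k,q \geq 0.
\]
The maps~$b' \hotimes \id_{E_q}$ and~$\id \hotimes d_Y$ commute because~$d_Y$ is~$A$-linear, so with the usual signs they define a first-quadrant double complex. For fixed~$q$ it is exact by Corollary~\ref{cor:Exact}. Hence its total complex~$D$ is acyclic.

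The columns~$k=0,1$ form a subcomplex~$M$, the mapping cone of~$m$. Again by Corollary~\ref{cor:Exact}, no column has homology for~$q<t$. Therefore~$D/M$ has no homology in total degree less than~$t+2$, and~$H_t(M) \cong H_{t+1}(D/M) = 0$. The exact sequence~$H_t(A \hotimes Y) \to H_t(Y) \to H_t(M)$ gives the claim.
\end{proof}

\section{The Loday-Quillen-Tsygan theorem for Fréchet algebras}
\label{sec:LQT}

\subsection{Lie algebra chains}

\begin{definition}
Let~$\gl_n(A)$ be the space of~$n \times n$ matrices over~$A$ with the commutator bracket, and~$\gl_\infty(A) := \gl(A) := \varinjlim \gl_n(A)$ with the locally convex inductive limit topology. For~$1 \leq n \leq \infty$, the \emph{bornological Lie algebra homology}~$H^\born_\bullet(\gl_n(A))$ is the homology of the complex~$C = C(n)$ given by
\begin{gather}
C_p := \big(\gl_n(A)^{\hotimes p}\big)_{\Sigma_p}, \notag \\
\label{eq:CE}
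d(x_1 \wedge \dots \wedge x_p) := \sum_{s \neq t} \varepsilon(s,t)\, x_s x_t \wedge \bigwedge_{k \neq s,t} x_k.
\end{gather}
Here~$\Sigma_p$ acts with signs, the remaining factors keep their order, and~$\varepsilon(s,t)$ is the sign of the permutation moving~$x_s$ to the first and~$x_t$ to the second place.
\end{definition}

Combining the terms~$(s,t)$ and~$(t,s)$ in \eqref{eq:CE} gives the usual Chevalley-Eilenberg formula. Write~$e_{ij}(a)$ for the matrix with entry~$a$ in position~$(i,j)$ and zeros elsewhere. A \emph{monomial} is a chain
\begin{equation}
\label{eq:Monomial}
x = e_{i_1 j_1}(a_1) \wedge \dots \wedge e_{i_p j_p}(a_p),
\end{equation}
with \emph{row indices}~$i_1,\dots,i_p$ and \emph{column indices}~$j_1,\dots,j_p$.

\begin{remark}
\label{rem:Sums}
The space~$\gl_n(A)^{\hotimes p}$ is the locally convex direct sum of copies of~$A^{\hotimes p}$, one for each choice of row and column indices. For finite~$n$ this is clear. For~$n = \infty$, recall that bounded subsets of a locally convex direct sum lie in finite subsums, and that completion commutes with such sums \cite[II.6]{Schaefer}. By the first fact a bilinear map on direct sums is bounded if and only if it is bounded on each pair of summands, so~$\otimes_\beta$ commutes with direct sums too.

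Consequently~$C(\infty) = \varinjlim C(n)$. Moreover, all our maps between chains will be built, on each summand, from finitely many permutations and multiplications of tensor factors. They are therefore continuous, and identities between them can be checked on monomials.
\end{remark}

\subsection{Simple chains and the trace map}
The group~$\GL_n(\K)$ acts on the complex~$C(n)$ by conjugation, for finite~$n$. Its subgroup~$\Sigma_n$ of permutation matrices acts by renaming indices.

\begin{definition}
A monomial is \emph{simple} if every index occurring in it does so exactly once as a row index and exactly once as a column index. For finite~$n$, let~$P = P(n) \subset C(n)$ be the degreewise closed span of the simple monomials, with~$P_0 = \K$.
\end{definition}

After reordering its factors, a simple monomial is a product of \emph{loops}
\begin{equation}
\label{eq:Loop}
e_{i_0 i_1}(a_0) \wedge e_{i_1 i_2}(a_1) \wedge \dots \wedge e_{i_k i_0}(a_k), \qquad k \geq 0, \quad i_0,\dots,i_k \text{ distinct},
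\end{equation}
with pairwise disjoint sets of indices.

\begin{lemma}
\label{lem:Pi}
The space~$P$ is a subcomplex of~$C$. Sending the loop \eqref{eq:Loop} to~$[a_0 \otimes \dots \otimes a_k]$, and products of disjoint loops to the corresponding products, defines a continuous chain map~$\pi : P \to L$. For~$p \leq n$ it restricts to a topological isomorphism~$P_p^{\Sigma_n} \to L_p$.
\end{lemma}

\begin{proof}
Sorting factors by their row index identifies~$P_p$ with a sum of copies of~$A^{\hotimes p}$, one for each permutation of a~$p$-element subset of~$\{1,\dots,n\}$. The decomposition into loops is the cycle decomposition of this permutation, so it is unique up to rotating and reordering the loops. Rotating a loop of length~$l$ by one step costs the sign~$(-1)^{l-1}$, and interchanging adjacent loops of lengths~$l,l'$ costs~$(-1)^{ll'}$. Cyclic words in~$L$ obey the same rules, so~$\pi$ is well defined. It is invariant under renaming indices.

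Factors from different loops commute, so~$d$ satisfies the graded Leibniz rule on products of disjoint loops. On a single loop~$x_0 \wedge \dots \wedge x_k$ it vanishes if~$k=0$, and otherwise \eqref{eq:CE} reduces to
\[
\sum_{s=0}^{k-1} (-1)^s x_0 \wedge \dots \wedge x_s x_{s+1} \wedge \dots \wedge x_k + (-1)^k x_k x_0 \wedge x_1 \wedge \dots \wedge x_{k-1}.
\]
This is a sum of loops matching the formula for~$b$. Hence~$P$ is a subcomplex and~$\pi$ is a chain map.

For~$p \leq n$, send a product of cyclic words in~$L_p$ to the average of the corresponding products of loops, taken over all labellings by~$p$ distinct indices. By the same sign rules this defines a continuous map~$\iota : L_p \to P_p^{\Sigma_n}$. We have~$\pi\iota = \id$, and~$\iota\pi$ is the average over~$\Sigma_n$.
\end{proof}

Call~$\sigma \in \Sigma_p$ \emph{admissible} for the monomial \eqref{eq:Monomial} if~$j_s = i_{\sigma(s)}$ for all~$s$. The \emph{trace map} is
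\[
\Theta(x) := \sum_{\sigma \text{ admissible}} \pi\big(e_{1\sigma(1)}(a_1) \wedge \dots \wedge e_{p\sigma(p)}(a_p)\big),
\]
where~$\pi$ is evaluated on~$P(p)$. In degree zero it is the identity of~$\K$.

\begin{lemma}
\label{lem:Theta}
For~$1 \leq n \leq \infty$, this formula defines continuous chain maps~$\Theta : C(n) \to L$. They are compatible with the inclusions of the~$C(n)$ into each other, and they extend~$\pi$.
\end{lemma}

\begin{proof}
Permuting the factors of~$x$ conjugates the admissible permutations. Up to renaming indices, it permutes the factors of each summand in the same way. Thus~$\Theta$ is alternating and hence well defined. The formula does not involve~$n$. A simple monomial has exactly one admissible permutation, which gives~$\Theta(x) = \pi(x)$.

The term~$(s,t)$ of~$dx$ vanishes unless~$j_s = i_t$. In that case, give its factor~$e_{i_s j_t}(a_s a_t)$ the label~$s$ and let the other factors keep theirs. The admissible permutations of this term then correspond bijectively to the admissible~$\sigma$ for~$x$ with~$\sigma(s) = t$, by deleting~$t$ from its cycle. Therefore
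\[
\Theta(dx) = \sum_{\sigma \text{ admissible}} \ \sum_{\substack{s \neq t \\ \sigma(s) = t}} \varepsilon(s,t)\, \pi\Big(e_{s\sigma(t)}(a_s a_t) \wedge \bigwedge_{k \neq s,t} e_{k\sigma(k)}(a_k)\Big).
\]
By \eqref{eq:CE}, the inner sum is~$\pi d\big(\bigwedge_k e_{k\sigma(k)}(a_k)\big)$. Since~$\pi$ is a chain map, so is~$\Theta$.
\end{proof}

\subsection{The main theorem}
The next statement is the heart of the argument. Its proof is given in Section~\ref{sec:Proof}.

\begin{proposition}
\label{prop:Simple}
If~$A$ is bornologically H-unital and~$r < n < \infty$, then the map~$H_r(P(n)) \to H_r(C(n))$ is surjective.
\end{proposition}

\begin{theorem}
\label{thm:Main}
Let~$A$ be a nuclear Fréchet algebra which is unital or, more generally, bornologically H-unital, and let~$r+1 \leq n \leq \infty$.
\begin{itemize}
\item[i)] The trace map induces a topological isomorphism
\[
H_r^\born(\gl_n(A)) \to H_r(L).
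\]
\item[ii)] If the differential of~$C^{\lambda,\born}_\bullet(A)$ has closed range, there is a topological isomorphism
\[
H_r^\born(\gl_n(A)) \cong \big(\hat\Lambda^\bullet H^{\lambda,\born}_{\bullet-1}(A)\big)_r.
\]
In particular,~$H_\bullet^\born(\gl(A)) \cong \hat\Lambda^\bullet H^{\lambda,\born}_{\bullet-1}(A)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let~$n$ be finite. Conjugation by~$\diag(-1,1,\dots,1)$ fixes~$P$ pointwise, because the index~$1$ occurs an even number of times in a simple monomial. By Proposition~\ref{prop:Simple}, this matrix acts as the identity on~$H_r(C)$. Every transposition matrix is conjugate to it in~$\GL_n(\K)$, so all of~$\Sigma_n$ acts trivially on~$H_r(C)$.

We may thus represent any class in~$H_r(C)$ by a cycle in~$P$ and then average this cycle over~$\Sigma_n$. In other words, the first of the continuous maps
\[
H_r(P^{\Sigma_n}) \longrightarrow H_r(C) \xrightarrow{\ \Theta\ } H_r(L)
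\]
is surjective. Their composite is a topological isomorphism by Lemmas~\ref{lem:Pi} and~\ref{lem:Theta}, as~$r+1 \leq n$. Hence the second map is bijective with continuous inverse.

For~$n = \infty$, bijectivity follows because homology commutes with direct limits of vector spaces. The inverse is the continuous map
\[
H_r(L) \cong H_r(C(r+1)) \to H_r(C(\infty)).
\]
This proves i), and ii) follows from Proposition~\ref{prop:Kuenneth}.
\end{proof}

\section{Comments on the hypotheses}
\label{sec:Comments}

The closed range assumption enters only through the Künneth formula. In part~i) of Theorem~\ref{thm:Main}, nuclearity and H-unitality enter only through Lemma~\ref{lem:Suslin}. For a unital algebra that lemma is immediate, since~$y \mapsto 1 \otimes y$ is a chain map splitting~$m$. So part~i) holds for all unital Fréchet algebras.

With algebraic tensor products and all topological statements omitted, the proof applies to any H-unital algebra over a field of characteristic zero. There, too, it gives the range~$r+1 \leq n$, whereas the proof in \cite{Cortinas} gives~$2r+1 \leq n$.

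The verification of the hypotheses for algebras of smooth functions and the application to nontrivial gauge algebras are separate matters, for which we refer to \cite[Sections 3 and 5]{Mia}.

\section{Proof of Proposition~\ref{prop:Simple}}
\label{sec:Proof}

Fix a finite~$n$ and let~$A$ be bornologically H-unital.

\subsection{Splitting the differential}
A \emph{type} is a family~$\tau = (\tau_1,\dots,\tau_n)$ of pairs~$\tau_v = (\alpha_v,\beta_v)$ of nonnegative integers with~$\sum_v \alpha_v = \sum_v \beta_v$. We denote this common sum by~$|\tau|$. A monomial has type~$\tau$ if each~$v$ occurs~$\alpha_v$ times as a row index and~$\beta_v$ times as a column index. This gives a finite topological direct sum decomposition
\[
C_p = \bigoplus_{|\tau| = p} C_\tau.
\]
For~$T \subset \{1,\dots,n\}$, let~$\delta_T$ be the type which equals~$(1,1)$ on~$T$ and~$(0,0)$ elsewhere, and write~$\delta_v := \delta_{\{v\}}$. Note that~$P = \bigoplus_T C_{\delta_T}$.

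For~$S \subset \{1,\dots,n\}$, let~$e_S$ be the diagonal matrix over~$\K$ with ones at the indices in~$S$ and zeros elsewhere. The product~$x \cdot_S y := x e_S y$ on matrices over~$A$ is associative. Using it in \eqref{eq:CE} gives the Chevalley-Eilenberg differential~$d_S$ of its commutator bracket. In particular~$d_S^2 = 0$. Separating the terms of \eqref{eq:CE} which involve the first factor gives Cartan's formula
\begin{equation}
\label{eq:Cartan}
d_S(x \wedge c) + x \wedge d_S c = \ad^S_x (c),
\end{equation}
where~$\ad_x^S$ applies~$z \mapsto x e_S z - z e_S x$ to one factor at a time and sums the results.

With~$d_v := d_{\{v\}}$ we have~$d_S = \sum_{v \in S} d_v$ and~$d = d_1 + \dots + d_n$. The operator~$d_v$ replaces two factors~$e_{iv}(a)$ and~$e_{vj}(a')$ by~$e_{ij}(aa')$. Thus it maps~$C_\tau$ to~$C_{\tau - \delta_v}$, and it vanishes on~$C_\tau$ if~$\alpha_v = 0$ or~$\beta_v = 0$.

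\subsection{A vanishing lemma}

\begin{definition}
An index~$v$ is \emph{light} for~$\tau$ if~$\alpha_v + \beta_v \leq 1$. For a set~$S$ of light indices, define the \emph{cube}
\[
Q(\tau,S) := \Big(\bigoplus_{T \subset S} C_{\tau + \delta_T},\ d_S\Big).
\]
\end{definition}

This is a subcomplex of~$(C,d_S)$, because~$d_v$ vanishes on~$C_{\tau+\delta_T}$ for~$v \in S \setminus T$. Its top degree is~$|\tau| + |S|$.

\begin{lemma}
\label{lem:Cube}
If~$\tau \neq 0$, then~$H_q(Q(\tau,S)) = 0$ for all~$q < |\tau| + |S|$.
\end{lemma}

\begin{proof}
We use induction on~$|S|$, for all~$A$ and~$\tau$ simultaneously. The case~$S = \emptyset$ is trivial, so let~$S \neq \emptyset$.

The map~$x \mapsto -x^{\mathsf{T}}$ identifies each of our Lie brackets over~$A$ with the corresponding bracket over~$A^{\mathrm{op}}$, and it interchanges rows and columns. The algebra~$A^{\mathrm{op}}$ is again bornologically H-unital, as one sees by reversing tensor factors. Using this symmetry if necessary, we are in one of the following cases, and choose indices~$u,v$ accordingly.
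\begin{itemize}
\item[a)] Some~$v \in S$ has~$\tau_v = (1,0)$. Put~$u := v$.
\item[b)] The type~$\tau$ vanishes on~$S$. Choose any~$v \in S$ and, since~$\tau \neq 0$, an index~$u \notin S$ with~$\alpha_u > 0$.
\end{itemize}
Set~$R := S \setminus \{v\}$ and~$t := |\tau| + |R|$. The cube~$Q := Q(\tau,S)$ contains~$Y := Q(\tau,R)$ as a subcomplex, with quotient~$Q(\tau + \delta_v,R)$. By induction,~$Y$ has no homology below degree~$t$, and the quotient has none below degree~$t+1$. Hence~$H_q(Q) = 0$ for~$q<t$, and~$H_t(Y) \to H_t(Q)$ is surjective. It remains to prove~$H_t(Q) = 0$.

Let~$\tau'$ arise from~$\tau$ by moving one row occurrence from~$u$ to~$v$, so that~$\tau' = \tau$ in case~a). In both cases~$\tau'_v = (1,0)$, $|\tau'| = |\tau|$, and~$\tau'$ agrees with~$\tau$ on~$R$. Put~$Y' := Q(\tau',R)$. We will construct chain maps
\begin{equation}
\label{eq:Chain}
A \hotimes Y' \xrightarrow{\ m\ } Y' \xrightarrow{\ \rho\ } Y \hookrightarrow Q
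\end{equation}
which are all surjective on~$H_t$ and whose composite is null-homotopic. This will finish the proof.

For~$i,k \in \{u,v\}$ and for~$a \in A$ or~$a = 1 \in \K$, let~$\ell_{ik}(a)$ be the operator on~$C$ which multiplies one factor at a time from the left by~$e_{ik}(a)$ and sums the results. Since~$e_R e_{ik}(a) = 0$, this left multiplication is a derivation of the product~$\cdot_R$. Therefore~$\ell_{ik}(a)$ commutes with~$d_R$.

Define~$\rho := \ell_{uv}(1) : Y' \to Y$. It renames the unique row index~$v$ to~$u$. The chain map~$\ell_{vu}(1) : Y \to Y'$ satisfies~$\rho \circ \ell_{vu}(1) = \alpha_u \cdot \id_Y$, so~$\rho$ is surjective on homology.

Define~$m(a \otimes y) := \ell_{vv}(a)y$. Moving the unique factor with row index~$v$ to the front, we write each monomial of~$Y'$ as~$e_{vj}(a') \wedge c$, where~$c$ does not involve~$v$. This identifies~$Y'_q$ with~$A \hotimes E_q$, where~$E_q$ is a finite sum of spaces~$C_\omega$, indexed by the possible pairs of~$j$ and the type~$\omega$ of~$c$. Under this identification~$\ell_{vv}(a)$ is left multiplication on the first factor. By induction~$H_q(Y') = 0$ for~$q<t$, so Lemma~\ref{lem:Suslin} shows that~$m$ is surjective on~$H_t$.

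Finally, define
\[
h : A \hotimes Y' \to Q, \qquad h(a \otimes y) := e_{uv}(a) \wedge y.
\]
If~$y$ has type~$\tau' + \delta_T$ with~$T \subset R$, then the right-hand side has type~$\tau + \delta_v + \delta_T$, so it does lie in~$Q$. A monomial~$y \in Y'$ has no column index~$v$, whence~$d_S y = d_R y$. Each of its factors~$z$ satisfies
\[
e_{uv}(a)\, e_S\, z = e_{uv}(a)\, z, \qquad z\, e_S\, e_{uv}(a) = 0.
\]
The first equation holds because~$v \in S$. The second holds in case~a) because the column index of~$z$ differs from~$u = v$, and in case~b) because~$u \notin S$. Cartan's formula \eqref{eq:Cartan} now reads
\[
d_S h(a \otimes y) + h(a \otimes d_R y) = \ell_{uv}(a) y = \rho\, m(a \otimes y).
\]
Thus~$h$ is a null-homotopy of the composite \eqref{eq:Chain}.
\end{proof}

\subsection{Filtering by cubes}

\begin{proof}[Proof of Proposition~\ref{prop:Simple}]
Define the \emph{core} of a type by making the replacements
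\[
(1,1) \mapsto (0,0), \qquad (2,1) \mapsto (1,0), \qquad (1,2) \mapsto (0,1)
\]
at every index and leaving all other pairs unchanged. If~$\tau$ is a core and~$S(\tau)$ is the set of all its light indices, then the types with core~$\tau$ are exactly the~$\tau + \delta_T$ with~$T \subset S(\tau)$.

Consider~$d_v$ on a summand~$C_{\tau + \delta_T}$ of this kind. If~$v \in S(\tau)$, it vanishes or preserves the core. If~$v \notin S(\tau)$, it vanishes or lowers the pair~$\tau_v$ by~$(1,1)$, so that the new core~$\tilde\tau$ satisfies~$|\tilde\tau| < |\tau|$. Let~$F_k$ be the sum of all~$C_\omega$ for which the core~$\tau$ of~$\omega$ has~$|\tau| \leq k$. It follows that the~$F_k$ are subcomplexes of~$(C,d)$, with
\[
F_0 = P, \qquad F_k / F_{k-1} = \bigoplus_{\substack{\tau \text{ a core} \\ |\tau| = k}} Q(\tau,S(\tau)) \quad \text{for } k \geq 1.
\]
In the top type~$\tau + \delta_{S(\tau)}$ of such a cube, each of the~$n$ indices occurs at least twice, counting rows and columns together. A monomial of degree~$p$ has~$2p$ occurrences of indices, so~$|\tau| + |S(\tau)| \geq n > r$.

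By Lemma~\ref{lem:Cube}, we get~$H_r(F_k/F_{k-1}) = 0$ for all~$k \geq 1$. Hence all the maps~$H_r(F_{k-1}) \to H_r(F_k)$ are surjective. Every~$r$-cycle of~$C$ lies in~$F_r$, and is therefore homologous to a cycle in~$F_0 = P$.
\end{proof}

\end{document}
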